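\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title{Decomposition of products of arbitrary Demazure characters with large highest weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Kouno determined when a tensor product of two Demazure crystals is a disjoint union of Demazure crystals. His condition is sufficient, but not necessary, for the product of the two characters to be key positive. We study this product for arbitrary Weyl group elements and arbitrary dominant weights, as the weights are dilated. We prove that its Demazure expansion is governed in the limit by the $K$-theory class of one Richardson variety. Consequently, a positive decomposition formula holds up to a vanishing proportion of terms if and only if this variety has the homology class of a Schubert variety. Otherwise the proportion of negative terms tends to a number which is at least $1/3$. For a class of pairs defined by a length condition, we also obtain an exact criterion for key positivity and for Demazure flags, valid for all large weights.
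\end{abstract}

\maketitle

\section{Introduction}

Let $\mathfrak{g}$ be a complex simple Lie algebra of finite dimension, with weight lattice $P$, dominant weights $P^+$, and Weyl group $W=\langle s_i \mid i\in I\rangle$. The product of two irreducible characters of $\mathfrak g$ is a sum of irreducible characters, and the summands can be read off from the tensor product of the crystals.

For Demazure characters the situation is different. Write $V_w(\lambda)$, $\cB_w(\lambda)$ and $\kappa_{w\lambda}$ for the Demazure module, crystal and character attached to $w\in W$ and $\lambda\in P^+$. The $\kappa_\xi$, $\xi\in P$, form a basis of $\Z[P]$, and an element of $\Z[P]$ is \emph{key positive} if its coefficients in this basis are nonnegative. A product $\kappa_{v\lambda}\kappa_{w\mu}$ need not be key positive. Kouno found all cases in which the tensor product of crystals yields a positive expansion. Let $\lfloor w\rfloor^\lambda$ and $\lceil w\rceil^\lambda$ be the shortest and the longest element of $wW_\lambda$, where $W_\lambda$ is the stabilizer of $\lambda$. Put $W_w:=\langle s_i\mid s_iw<w\rangle$, and let $\cB_w(\mu)^\lambda$ be the set of $\lambda$-dominant Lakshmibai--Seshadri paths in $\cB_w(\mu)$.

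\begin{thm}[{\cite{Ko}}]\label{kouno}
The set $\cB_v(\lambda)\otimes\cB_w(\mu)$ is a disjoint union of Demazure crystals exactly when $\lfloor v\rfloor^\lambda\in W_{\lceil w\rceil^\mu}$. In that case there are explicit $u(\pi,v)\in W$ with
\[
\kappa_{v\lambda}\kappa_{w\mu}=\sum_{\pi\in\cB_w(\mu)^\lambda}\kappa_{u(\pi,v)(\lambda+\wt(\pi))}.
\]
\end{thm}

The case $v=e$ is due to Lakshmibai, Littelmann and Magyar \cite{LLM} and to Joseph \cite{Jo}. Assaf, Dranowski and Gonz\'alez \cite{ADG} gave a local form of the criterion, and Setia \cite{Se} extended it to symmetrizable Kac--Moody algebras. These are criteria for crystals, and for characters they give only a sufficient condition. Special products of characters are treated in \cite{HLMvW} and \cite{AQ}. In general, as Hodges \cite{Ho} has shown, even the expansion in Demazure atoms can have negative coefficients.

Our aim is to give a necessary and sufficient condition, together with a decomposition formula, at the level of characters. We allow all $v,w,\lambda,\mu$, and we dilate the weights by a large integer $N$. Since the characters depend only on cosets, \emph{we assume throughout that $v=\lceil v\rceil^\lambda$ and $w=\lceil w\rceil^\mu$.} Using the Bruhat order, set
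\[
z:=\max\{ab\mid a\le v^{-1},\ b\le w\},\qquad y:=\min\{zb^{-1}\mid b\le w\}.
\]
In the flag variety, with Schubert varieties $X_x$ and opposite Schubert varieties $X^x$, consider the Richardson variety
\[
F:=X_{v^{-1}}\cap X^y,\qquad d:=\dim F=\ell(v)+\ell(w)-\ell(z).
\]
Put $\Pi_N:=\cB_z(N\mu)^{N\lambda}$ and $p_N:=\#\Pi_N$, and write
\begin{equation}\label{expansion}
\kappa_{vN\lambda}\,\kappa_{wN\mu}=\sum_{x\in W}\sum_{\nu\in P^+}a_{x,\nu}(N)\,\kappa_{x\nu},
\end{equation}
where $a_{x,\nu}(N)=0$ unless $x=\lceil x\rceil^\nu$. The sum of all these coefficients is $p_N$ (Lemma \ref{sum}). We count terms with the norm $\|\sum c_\xi\kappa_\xi\|:=\sum|c_\xi|$. The \emph{proportion of negative terms} $\delta_N$ is the sum of the absolute values of the negative coefficients in \eqref{expansion}, divided by $\|\kappa_{vN\lambda}\kappa_{wN\mu}\|$. Our main theorem reads as follows.

\begin{thm}\label{main}
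For any $\lambda,\mu\in P^+$ and any $v,w$ as above, the following are equivalent.
\begin{enumerate}
\item The homology class of $F$ is the class of a Schubert variety.
\item There is $u\in W$ such that
\[
\Big\|\kappa_{vN\lambda}\kappa_{wN\mu}-\sum_{\pi\in\Pi_N}\kappa_{u(N\lambda+\wt(\pi))}\Big\|=O(p_N/N).
\]
\item $\delta_N\to0$ as $N\to\infty$.
\end{enumerate}
When they hold, one can take $u$ with $[F]=[X_{u^{-1}}]$. When they fail, $\delta_N\to n/(2n+1)$ for an integer $n\ge1$, so the product fails to be key positive for every large $N$.
\end{thm}

For regular $\lambda$, Kouno's condition says precisely that $y=e$; then $z=w$ and $F=X_{v^{-1}}$ (Lemma \ref{fiber}). Thus the crystal decomposes when $F$ \emph{is} a Schubert variety, while the character decomposes asymptotically when $F$ is \emph{homologous} to one. Condition (1) asks that one product of two Schubert classes be a single Schubert class, which is a finite computation.

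Theorem \ref{main} follows from a description of \eqref{expansion} which needs no condition on $v$ and $w$. Define integers $k_x$ in the Grothendieck group of the flag variety by
\begin{equation}\label{kclass}
[\cO_F]=\sum_{x\in W}k_x\,[\cO_{X_{x^{-1}}}].
\end{equation}

\begin{thm}\label{limit}
For any $\lambda,\mu\in P^+$, any $v,w$ as above, and every $x\in W$,
\[
\frac1{p_N}\sum_\nu a_{x,\nu}(N)=k_x+O(1/N),\qquad
\frac1{p_N}\sum_\nu |a_{x,\nu}(N)|=|k_x|+O(1/N).
\]
If $\lambda$ and $\mu$ are regular, then moreover
\begin{equation}\label{regular}
\Big\|\kappa_{vN\lambda}\kappa_{wN\mu}-\sum_{\pi\in\Pi_N}\sum_{x\in W}k_x\,\kappa_{x(N\lambda+\wt(\pi))}\Big\|=O(p_N/N).
\end{equation}
\end{thm}

Every Schubert structure constant of the $K$-theory of the flag variety occurs as such a limit (Example \ref{allconstants}).

Our last result has no error term. A \emph{Demazure flag} of a module over the Borel subalgebra is a filtration whose successive quotients are Demazure modules.

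\begin{thm}\label{exact}
There is a constant $c$, depending only on $\mathfrak g$, with the following property. Suppose that every nonzero number among the $\langle\lambda,\alpha_i^\vee\rangle$ and $\langle\mu,\alpha_i^\vee\rangle$ is at least $c$, and that every common lower bound of $v$ and $w$ has length at most $\max(d,1)$. Then the following are equivalent.
\begin{enumerate}
\item $v$ and $w$ have a greatest common lower bound in the Bruhat order.
\item $V_v(\lambda)\otimes V_w(\mu)$ has a Demazure flag.
\item $\kappa_{v\lambda}\kappa_{w\mu}$ is key positive.
\end{enumerate}
\end{thm}

For regular $\lambda$, the length hypothesis holds under Kouno's condition. It also holds for pairs whose crystals decompose in neither order (Example \ref{newexact}).

We do not obtain a criterion for exact key positivity which is valid for all pairs or for small weights. In particular, condition (1) of Theorem \ref{main} does not imply exact positivity (Example \ref{gap}).

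The proofs combine three known tools: van der Kallen's cohomological theory of excellent filtrations \cite{vdK1,vdK2}, Brion's vanishing theorem for general intersections with Schubert varieties \cite{Br1}, and the local structure theorem of Brion, Luna and Vust \cite{BLV}.

Section \ref{modules} collects what we need about Demazure modules, and Section \ref{geometry} does the same for Richardson varieties. Section \ref{mainsec} begins with examples and then proves Theorems \ref{limit} and \ref{main}. Section \ref{application} treats exact positivity.

\section{Demazure Modules and Their Filtrations}\label{modules}

\subsection{Notation}
Let $G$ be the simply connected group of $\mathfrak g$, with opposite Borel subgroups $B=TU$ and $B^-=TU^-$. Put $X=G/B$, $X_x=\overline{BxB}/B$ and $X^x=\overline{B^-xB}/B$. The symbol $\partial$ denotes the complement of the open cell. For a $B$-module $M$, let $\cL(M)$ be the associated bundle on $X$, and put $\cL_\lambda=\cL(\C_{-\lambda})$. Let $w_\circ$ be the longest element of $W$, and set $\nu^*=-w_\circ\nu$.

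We use the following standard facts \cite{BK}. Schubert varieties have rational singularities, and scheme-theoretic intersections of unions of Schubert varieties are reduced. For $\lambda\in P^+$ we have $H^0(X_x,\cL_\lambda)=V_x(\lambda)^*$, and neither $\cL_\lambda$ nor $\cL_\lambda(-\partial X_x)$ has higher cohomology on $X_x$. Group cohomology means rational cohomology, so $H^q(B,M)=H^q(X,\cL(M))^G$; see \cite{Ja}.

\subsection{The sum of the coefficients}

\begin{lem}\label{sum}
For each $\nu\in P^+$, we have
\[
\sum_x a_{x,\nu}(N)=\#\{\pi\in\Pi_N\mid N\lambda+\wt(\pi)=\nu\}.
\]
\end{lem}

\begin{proof}
The Demazure operators satisfy $D_{w_\circ}D_i=D_{w_\circ}$ and $D_i(g\,D_ih)=D_ig\cdot D_ih$. Hence $D_{w_\circ}(g\,D_ih)=D_{w_\circ}(h\,D_ig)$. As $D_{v^{-1}}D_w=D_z$, it follows that
\[
D_{w_\circ}(\kappa_{vN\lambda}\kappa_{wN\mu})=D_{w_\circ}(e^{N\lambda}\kappa_{zN\mu})=\sum_{\pi\in\Pi_N}\ch V(N\lambda+\wt(\pi)).
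\]
The second equality comes from the case $v=e$ of Theorem \ref{kouno}. Now apply $D_{w_\circ}$ to \eqref{expansion} and compare.
\end{proof}

\subsection{The dual modules}

\begin{defn}
For $x\in W$ and $\nu\in P^+$, set
\[
Q_x(\nu):=H^0\big(X_{xw_\circ},\cL_{\nu^*}(-\partial X_{xw_\circ})\big),\qquad
\cI_x:=\cO_{X^{x^{-1}}}(-\partial X^{x^{-1}}).
\]
\end{defn}

If $x\ne\lceil x\rceil^\nu$, then $Q_x(\nu)=0$, because $X_{xw_\circ}$ and its boundary have the same image under the morphism defined by $\cL_{\nu^*}$. If $x=\lceil x\rceil^\nu$, then $Q_x(\nu)$ is van der Kallen's minimal relative Schubert module of weight $x\nu$.

\begin{thm}[{\cite[Theorem 2.20]{vdK1}, \cite[Section 3.2]{vdK2}}]\label{vdk}
(1) Let $x=\lceil x\rceil^\nu$. Then $H^q(B,V_{x'}(\nu')^*\otimes Q_x(\nu))$ is one-dimensional if $q=0$ and $x'\nu'=x\nu$, and is zero otherwise.

\noindent (2) A finite dimensional $B$-module $M$ has a Demazure flag if and only if $H^q(B,M^*\otimes Q_x(\nu))=0$ for all $q>0$, $x\in W$ and $\nu\in P^+$.
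\end{thm}

Put $M_N:=V_v(N\lambda)\otimes V_w(N\mu)$. Euler characteristics depend only on characters, so part (1) gives
\begin{equation}\label{euler}
a_{x,\nu}(N)=\sum_q(-1)^q\dim H^q(B,M_N^*\otimes Q_x(\nu)).
\end{equation}

\begin{lem}\label{ss}
For a $B$-module $M$ and $\nu\in P^+$, there is a spectral sequence
\[
H^i\big(B^-,H^j(X,\cI_x\otimes\cL(M))\otimes\C_\nu\big)\ \Longrightarrow\ H^{i+j}(B,M\otimes Q_x(\nu)).
\]
\end{lem}

\begin{proof}
Let $\mathfrak I$ be the ideal of the boundary in the coordinate ring of the affine variety $\overline{B^-x^{-1}B}\subset G$. It is a $(B^-\times B)$-module. Descent along the $B$-torsor $g\mapsto gB$ gives
\[
H^j(B,\mathfrak I\otimes M)=H^j(X,\cI_x\otimes\cL(M)).
\]
Descent along the $B^-$-torsor $g\mapsto g^{-1}w_\circ B$ shows that $H^j(B^-,\mathfrak I\otimes\C_\nu)$ is $Q_x(\nu)$ for $j=0$ and zero for $j>0$. Compare the two Hochschild--Serre spectral sequences for $H^*(B^-\times B,\mathfrak I\otimes\C_\nu\otimes M)$.
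\end{proof}

\section{Richardson Varieties and Group Actions}\label{geometry}

\subsection{The variety $F$}
The element $z$ is the Demazure product of $v^{-1}$ and $w$, so that $\overline{Bv^{-1}B}\,X_w=X_z$.

\begin{lem}\label{fiber}
The minimum defining $y$ exists, and $F=X_{v^{-1}}\cap zX_{w^{-1}}$ as sets. Moreover, the conditions $y=e$, $z=w$ and $v\in W_w$ are equivalent.
\end{lem}

\begin{proof}
The set $\overline{B^-zB}\,X_{w^{-1}}$ is closed, irreducible and $B^-$-stable, so it equals $X^y$ for some $y$. Its subset $zX_{w^{-1}}$ meets the open cell of $X^y$. Being closed and $T$-stable, this subset contains $yB$. Hence $y$ is the least of the elements $zb^{-1}$ with $b\le w$.

A point $gB$ lies in $X^y$ if and only if $gX_w$ meets $X^z$. If $gB\in X_{v^{-1}}$, then $gX_w\subset X_z$, and $X_z\cap X^z=\{zB\}$. The condition therefore becomes $zB\in gX_w$, that is, $gB\in zX_{w^{-1}}$.

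Finally, $y=e$ means $z\le w$, hence $z=w$. This happens if and only if $s_iw<w$ for every $s_i\le v$.
\end{proof}

As a Richardson variety, $F$ is irreducible, has rational singularities, and satisfies $\chi(\cO_F)=1$; see \cite[Section 1]{Br1} and \cite{BL}. Taking Euler characteristics in \eqref{kclass} gives
\begin{equation}\label{one}
\sum_xk_x=1.
\end{equation}

We need two theorems of Brion, which we state for $F$. The first holds for every subvariety with rational singularities.

\begin{thm}[{\cite[Lemma 2, Corollary 2, Section 3]{Br1}}]\label{brion}
For general $g\in G$ and every $x\in W$, the scheme $gF\cap X^{x^{-1}}$ is empty or has rational singularities. The group $H^j(X,\cO_{gF}\otimes\cI_x)$ vanishes for $j\ne d-\ell(x)$, and $\chi(\cO_{gF}\otimes\cI_x)=k_x$.
\end{thm}

\begin{thm}[{\cite[Theorem 1]{Br2}}]\label{multfree}
If $[F]=[X_{u^{-1}}]$ in homology, then $F$ has a flat degeneration in $X$ to the reduced variety $X_{u^{-1}}$. In particular $[\cO_F]=[\cO_{X_{u^{-1}}}]$.
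\end{thm}

\subsection{The incidence variety}\label{incidence}
Let $G_\lambda,G_\mu\supset B$ be the parabolic subgroups with Weyl groups $W_\lambda,W_\mu$. Write $X_v^\lambda$ for the image of $X_v$ in $G/G_\lambda$, and similarly for $\mu$. On $Y:=G/G_\lambda\times G/G_\mu$ we have the very ample line bundle $\cL:=\cL_\lambda\boxtimes\cL_\mu$. Define
\[
Z:=\{(gB,g\eta)\mid g\in G,\ \eta\in X_v^\lambda\times X_w^\mu\}\subset X\times Y,
\]
with projections $p:Z\to X$ and $f:Z\to Y$. The map $p$ is a Zariski locally trivial fibration with fiber $X^\lambda_v\times X_w^\mu$. Hence
\begin{equation}\label{push}
Rp_*f^*\cL^N=\cL(M_N^*)\qquad(N\ge0).
\end{equation}

Because $v$ and $w$ are longest in their cosets, the scheme-theoretic fiber of $f$ over $\eta=(g_1G_\lambda,g_2G_\mu)$ is
\begin{equation}\label{fibers}
F_\eta=g_1X_{v^{-1}}\cap g_2X_{w^{-1}}.
\end{equation}
The image $Y_0:=f(Z)$ is $G\times^{G_\lambda}X_z^\mu$. It is normal, and the orbit $O$ of $(G_\lambda,zG_\mu)$ is dense in it. General fibers of $f$ are reduced, since the characteristic is zero. By Lemma \ref{fiber}, the fibers over $O$ are thus the translates $gF$. Comparing the dimensions of $Z$ and $Y_0$ gives $\dim F=\ell(v)+\ell(w)-\ell(z)$.

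\subsection{The local structure theorem}

\begin{thm}[{\cite{BLV}, \cite[Theorem 2.3]{Kn}}]\label{lst}
Let $\widehat Y$ be an irreducible affine $G$-variety and $\sigma\in\C[\widehat Y]$ a nonzero $B^-$-eigenvector. Write the stabilizer of the line $\C\sigma$ as $H_uL$, with unipotent radical $H_u$ and Levi subgroup $L\supset T$. Then the open set $\{\sigma\neq0\}$ has a closed $L$-stable subvariety $\Sigma$ such that the action map $H_u\times\Sigma\to\{\sigma\ne0\}$ is an isomorphism.
\end{thm}

\section{Products of Arbitrary Demazure Characters}\label{mainsec}

The idea of the proof is to assemble the groups in \eqref{euler} into modules over one ring and to compute their ranks. Set
\[
R:=\bigoplus_{N\ge0}H^0(Y_0,\cL^N),\qquad
S:=R^{U^-}=\bigoplus_{N\ge0,\ \nu\in P^+}S_{N,\nu},
\]
where $S_{N,\nu}=(R_N\otimes\C_\nu)^{B^-}$. Let $A:=\bigoplus_{\nu\in P^+}H^0(X,\cL_{\nu^*})$. Frobenius reciprocity gives $S=(R\otimes A)^G$, so $S$ is a finitely generated domain. Through multiplication of sections, $S$ acts on
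\[
E^q_x:=\bigoplus_{N\ge0,\ \nu\in P^+}H^q(B,M_N^*\otimes Q_x(\nu)).
\]

\begin{prop}\label{rank}
The $S$-module $E_x^q$ is finitely generated. Its rank is $|k_x|$ if $q=d-\ell(x)$, and zero otherwise.
\end{prop}

We illustrate the theorems before turning to the proofs.

\subsection{Examples}

\begin{exm}
Let $\mathfrak g=\mathfrak{sl}_3$, $\lambda=\varpi_1$, $\mu=\varpi_2$, $v=s_1s_2$ and $w=s_2s_1$. Then $z=w_\circ$, $y=s_1$, and $F$ is a smooth rational curve of class $[X_{s_1}]+[X_{s_2}]$. So $k_{s_1}=k_{s_2}=1$ and $k_e=-1$. Put $\rho=\varpi_1+\varpi_2=\alpha_1+\alpha_2$. Grouping the monomials below by $\min(a,b)$, we find
\[
\kappa_{vN\lambda}\kappa_{wN\mu}=\sum_{a,b=0}^Ne^{N\rho-a\alpha_1-b\alpha_2}
=1+\sum_{j=1}^N(\kappa_{s_1j\rho}+\kappa_{s_2j\rho}-\kappa_{j\rho}).
\]
Here $p_N=N+1$ and $\delta_N\to1/3$, so the bound $1/3$ is attained.
\end{exm}

\begin{exm}
Let $\mathfrak g=\mathfrak{sl}_3$, and let $\lambda,\mu$ be regular. Kouno's condition holds, in at least one order of the factors, for $26$ of the $36$ pairs $(v,w)$. The only Richardson varieties without a Schubert class are $X_{s_2s_1}\cap X^{s_1}$ and $X_{s_1s_2}\cap X^{s_2}$. They arise only for $\{v,w\}=\{s_1s_2,s_2s_1\}$. So the conditions of Theorem \ref{main} hold for $34$ pairs.
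\end{exm}

\begin{exm}\label{allconstants}
Let $\mathfrak g$ be arbitrary and $\lambda,\mu$ regular. Given $b\le a$ in $W$, take $v=a^{-1}$ and $w=b^{-1}w_\circ$. Then $z=w_\circ$ and $y=b$, so $[\cO_F]=[\cO_{X_a}]\cdot[\cO_{X^b}]$. Thus every nonzero product of two Schubert structure sheaves occurs in \eqref{kclass}.
\end{exm}

\subsection{Proof of Proposition \ref{rank}}

\emph{Step 1: finite generation.}
Let $\mathcal K$ be the $G$-equivariant sheaf on $X\times X$ whose restriction to $\{B\}\times X$ is $\cO_{X_{xw_\circ}}(-\partial X_{xw_\circ})$. The derived direct image of $\mathcal K\otimes(\cO\boxtimes\cL_{\nu^*})$ on the first factor is $\cL(Q_x(\nu))$. By \eqref{push}, $E_x^q$ is therefore the space of $G$-invariants in
\[
\bigoplus_{N,\nu}H^q\big(Z\times X,\ (p\times\mathrm{id})^*\mathcal K\otimes(f^*\cL^N\boxtimes\cL_{\nu^*})\big).
\]
This sum is the $q$-th cohomology of a coherent sheaf on the relative spectrum of $\bigoplus_{N,\nu}f^*\cL^N\boxtimes\cL_{\nu^*}$. That spectrum is proper over $\Spec(R\otimes A)$, because $\cL$ and the $\cL_{\varpi_i}$ are globally generated. So the sum is a finitely generated $(R\otimes A)$-module. As $G$ is reductive, its invariants are finitely generated over $S$.

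\smallskip
\emph{Step 2: general fibers.}
There is a dense open set $O'\subset O$ over which the following hold for all $x'\in W$ and all $j$:
\begin{itemize}
\item the sheaf $p^*\cI_{x'}$ is flat over $O'$;
\item $R^jf_*p^*\cI_{x'}$ is locally free, with fiber $H^j(X,\cO_{F_\eta}\otimes\cI_{x'})$ at $\eta$;
\item the translate $F_\eta$ of $F$ satisfies the conclusions of Theorem \ref{brion}.
\end{itemize}
These conditions are invariant under $B^-$, so we may take $O'$ to be $B^-$-stable.

Put $m=d-\ell(x)$ and
\[
C^j:=\bigoplus_{N\geq 0}H^j(X,\cI_x\otimes\cL(M_N^*))=\bigoplus_{N\ge0}H^j(Z,p^*\cI_x\otimes f^*\cL^N).
\]
This is a $B^-$-equivariant graded $R$-module, and its associated sheaf on $Y_0$ is $R^jf_*p^*\cI_x$. Over $O'$, this sheaf is zero for $j\neq m$ and locally free of rank $|k_x|$ for $j=m$.

\smallskip
\emph{Step 3: localization.}
The ideal of $Y_0\setminus O'$ in $R$ is nonzero, graded and $B^-$-stable, so it contains a nonzero homogeneous element of $S$. Multiply this element by all members of a finite set of nonzero homogeneous generators of $S$. We get $\sigma\in S_{N_0,\nu_0}$ with $N_0>0$. Let $J=\{i\in I\mid\langle\nu_0,\alpha_i^\vee\rangle=0\}$. By construction,
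\begin{equation}\label{face}
S_{N,\nu}\ne0\quad\Longrightarrow\quad\langle\nu,\alpha_i^\vee\rangle=0\ \text{ for all }i\in J.
\end{equation}
Also $C^j_\sigma=0$ for $j\ne m$, and $C^m_\sigma$ is locally free of rank $|k_x|$ over $R_\sigma$.

The ring $S$ acts on $\bigoplus_{N,\nu}\mathfrak I\otimes\C_\nu\otimes M_N^*$ by $(B^-\times B)$-equivariant maps. So the spectral sequence of Lemma \ref{ss}, summed over $N$ and $\nu$, is $S$-linear. We invert $\sigma$ in it. Cohomology commutes with direct limits, and $\nu+k\nu_0$ is dominant for large $k$ exactly when $\nu$ belongs to
\[
P_J^+:=\{\nu\in P\mid\langle\nu,\alpha_i^\vee\rangle\ge0\text{ for all }i\in J\}.
\]
We obtain
\begin{equation}\label{localized}
(E^q_x)_\sigma\cong\bigoplus_{\nu\in P_J^+}H^{q-m}(B^-,C^m_\sigma\otimes\C_\nu).
\end{equation}

Apply Theorem \ref{lst} to $\Spec R$ and $\sigma$. The group $L$ is the Levi subgroup of type $J$. Put
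\[
L'=[L,L],\qquad B_L=B^-\cap L,\qquad B'=B^-\cap L',\qquad T'=T\cap L'.
\]
The lowest weight vectors of the $L$-module $\C[\Sigma]=R_\sigma^{H_u}$ lie in $S_\sigma$. By \eqref{face}, their weights are trivial on $T'$. Hence $L'$ acts trivially on $\Sigma$, and $\C[\Sigma]=S_\sigma$.

Let $\overline C$ be the restriction of $C^m_\sigma$ to $\Sigma$. It is a locally free $S_\sigma$-module of rank $|k_x|$. Since $\Spec R_\sigma=B^-\times^{B_L}\Sigma$, the module $C^m_\sigma$ is induced from the $B_L$-module $\overline C$. The quotient $B^-/B_L$ is affine, so Shapiro's lemma turns \eqref{localized} into
\begin{equation}\label{slice}
(E^q_x)_\sigma\cong\bigoplus_{\nu\in P_J^+}H^{q-m}(B_L,\overline C\otimes\C_\nu).
\end{equation}

\smallskip
\emph{Step 4: $B'$ acts trivially on $\overline C$.}
Take a point of $\Sigma$, and let $\eta\in O'$ be its image in $Y_0$. Both are fixed by $B'$, and the fiber of $\overline C$ at this point is the $B'$-module $H^m(X,\cO_{F_\eta}\otimes\cI_x)$.

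For each $x'$, the sheaf $\cO_{X^{x'^{-1}}}$ has a $B^-$-stable filtration with quotients $\cI_{x''}$, $x''\ge x'$. By the flatness in Step 2, it restricts to a filtration on $F_\eta$. For $T'$-equivariant Euler characteristics this gives
\[
\chi_{T'}\big(\cO_{F_\eta\cap X^{x'^{-1}}}\big)=\sum_{x''\ge x'}\chi_{T'}(\cO_{F_\eta}\otimes\cI_{x''}).
\]
A connected group acting on a projective variety with rational singularities acts trivially on the cohomology of its structure sheaf. Indeed, this cohomology can be computed on an equivariant resolution, where by Hodge theory it is a quotient of singular cohomology. So the left side is a multiple of the trivial character.

By descending induction on $x'$, the same is true of every $\chi_{T'}(\cO_{F_\eta}\otimes\cI_{x'})$. The cohomology of $\cO_{F_\eta}\otimes\cI_x$ lies in the single degree $m$, so all its $T'$-weights are zero. The root subgroups of $B'$ shift $T'$-weights, and hence they act trivially too. Thus $B'$ acts trivially on every fiber of $\overline C$, and so on $\overline C$.

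\smallskip
\emph{Step 5: conclusion.}
The quotient $B_L/B'$ is a torus, so Step 4 yields
\[
H^i(B_L,\overline C\otimes\C_\nu)=\big(\overline C\otimes H^i(B',\C_\nu)\big)^T.
\]
For $\nu\in P_J^+$, the Borel--Weil--Bott theorem for $L'$ shows that $H^i(B',\C_\nu)$ vanishes unless $i=0$ and $\nu$ is trivial on $T'$. In that case it is $\C_\nu$. All weights of $\overline C$ are trivial on $T'$. The right side of \eqref{slice} is therefore $\overline C$ for $q=m$, and zero for $q\ne m$. \qed

\subsection{Proofs of Theorems \ref{limit} and \ref{main}}
Let $h_N=\sum_\nu\dim S_{N,\nu}$, and let $\Gamma\subset\Z\times P$ be the group generated by the degrees of the nonzero homogeneous elements of $S$.

\begin{lem}\label{hilbert}
Let $E$ be a finitely generated $(\Z\times P)$-graded $S$-module of rank $r$. Then
\[
\sum_\nu\dim E_{N,\nu}=rh_N+O(h_N/N).
\]
If all degrees of $E$ lie in $\Gamma$, then also $\sum_\nu|\dim E_{N,\nu}-r\dim S_{N,\nu}|=O(h_N/N)$.
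\end{lem}

\begin{proof}
Let $t+1$ be the Krull dimension of $S$. We have $h_0=1$ and $h_1>0$. Since $S$ is a domain, $h_N$ is nondecreasing, and so it has exact order $N^t$. A finitely generated graded torsion module has dimension $O(N^{t-1})$ in degree $N$.

There is a graded injection $\bigoplus_{j=1}^rS(-\gamma_j)\to E$ with torsion cokernel. For each nonzero homogeneous $s\in S$, multiplication by $s$ is an injection $S(-\deg s)\to S$ with torsion cokernel. Taking $s$ with $N$-degree $1$ removes the shifts in the $N$-grading, which proves the first claim. In the second case each $\gamma_j$ is a difference of two degrees of elements of $S$, so the same injections remove the shifts in the full grading.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Let $m=d-\ell(x)$. By \eqref{euler}, Proposition \ref{rank} and Lemma \ref{hilbert},
\begin{gather}
\sum_\nu\big|a_{x,\nu}(N)-(-1)^m\dim(E_x^m)_{N,\nu}\big|=O(h_N/N),\label{approx}\\
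\sum_\nu\dim(E_x^m)_{N,\nu}=|k_x|h_N+O(h_N/N).\notag
\end{gather}
Theorem \ref{brion} gives $k_x=(-1)^m|k_x|$. This proves the two limit formulas with $h_N$ in place of $p_N$. Summing the first over $x$, and using Lemma \ref{sum} and \eqref{one}, we get $p_N=h_N(1+O(1/N))$. The two formulas follow.

Now let $\lambda,\mu$ be regular, and put $K=\{i\mid s_i\le z\}$. Then $v$ and $w$ lie in the Weyl group of the Levi subgroup of type $K$. Expand the product in the Demazure characters of this Levi subgroup. The highest weights that occur are $K$-dominant and lie in $N(\lambda+\mu)-\sum_{i\in K}\Z_{\ge0}\alpha_i$. They are thus dominant, so this expansion is \eqref{expansion}.

Let $v_\lambda,v_\mu$ be highest weight vectors and $f_i$ the Chevalley generators. The span of the cone over $Y_0$ in $V(\lambda)\otimes V(\mu)$ contains $v_\lambda\otimes v_\mu$ and $v_\lambda\otimes f_iv_\mu$ for $i\in K$. It therefore contains $V(\lambda+\mu)$ and $V(\lambda+\mu-\alpha_i)$. Its dual embeds in $R_1$, so $\Gamma$ contains $(1,\lambda+\mu)$ and all $(0,\alpha_i)$ with $i\in K$. Consequently $a_{x,\nu}(N)=0$ unless $(N,\nu)\in\Gamma$.

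By \eqref{approx} and Lemma \ref{hilbert}, the direct summand of $E_x^m$ with degrees outside $\Gamma$ then has rank zero. Applying the second part of Lemma \ref{hilbert} to the complementary summand gives
\[
\sum_\nu\big|a_{x,\nu}(N)-k_x\dim S_{N,\nu}\big|=O(p_N/N).
\]
Sum this over $x$. By Lemma \ref{sum} and \eqref{one}, we may replace $\dim S_{N,\nu}$ by the number of $\pi\in\Pi_N$ with $N\lambda+\wt(\pi)=\nu$, within the same error. This proves \eqref{regular}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n$ be the sum of the $|k_x|$ with $k_x<0$. By \eqref{one} we have $\sum_x|k_x|=2n+1$, so Theorem \ref{limit} gives $\delta_N\to n/(2n+1)$.

Assume (3). Then $n=0$, so one $k_u$ equals $1$ and the others vanish. Comparing the terms of top dimension in \eqref{kclass} gives (1).

Assume (1), with $[F]=[X_{u^{-1}}]$. By Theorem \ref{multfree}, $k_x=0$ for $x\ne u$. Hence $\sum_{x\ne u}\sum_\nu|a_{x,\nu}(N)|=O(p_N/N)$, and Lemma \ref{sum} gives (2).

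Finally, (2) implies (3), because $\|\kappa_{vN\lambda}\kappa_{wN\mu}\|\ge p_N$ by Lemma \ref{sum}.
\end{proof}

\begin{rem}
The norm $\|\cdot\|$ counts Demazure characters, just as one counts connected components of a crystal. It does not weight them by their dimensions.
\end{rem}

\section{Application to the Key Positivity Problem}\label{application}

Theorem \ref{main} depends on the general fiber of $f$. For exact positivity we also use its most special fiber, $X_{v^{-1}}\cap X_{w^{-1}}$.

\subsection{A necessary condition}

\begin{lem}\label{meet}
If $\kappa_{v\lambda}\kappa_{w\mu}$ is key positive, then $v$ and $w$ have a greatest common lower bound.
\end{lem}

\begin{proof}
Put $\nu=\lambda+\mu$. The weight $x\nu$ occurs in $V(\lambda)\otimes V(\mu)$ only as $x\lambda+x\mu$. So it occurs in the product exactly when $x\le v$ and $x\le w$. Every term of the positive expansion has highest weight at most $\nu$. Exactly one term, say $\kappa_{u\nu}$ with $u=\lceil u\rceil^\nu$, has highest weight $\nu$, and the others contain no weight in $W\nu$. Thus $x\nu$ occurs in the product exactly when $x\le u$.
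\end{proof}

\begin{exm}\label{gap}
Let $\mathfrak g=\mathfrak{sl}_4$, $v=s_1s_3s_2$ and $w=s_2s_1s_3$, with $\lambda,\mu$ regular. Then $v^{-1}w=w_\circ$, so $F$ is a point and $\delta_N\to0$. However, $s_2$ and $s_1s_3$ are both maximal common lower bounds of $v$ and $w$. So the product is not key positive for any regular weights.
\end{exm}

\subsection{Proof of Theorem \ref{exact}}
Clearly (2) implies (3), and (3) implies (1) by Lemma \ref{meet}. Assume (1), and let $u$ be the greatest common lower bound. Put $\mathcal Q=\cL(Q_x(\nu))$. We first show that
\begin{equation}\label{relative}
R^qf_*p^*\mathcal Q=0\qquad\text{for all }q>0,\ x\in W,\ \nu\in P^+.
\end{equation}

The point $\eta_0=(G_\lambda,G_\mu)$ is the only $B$-fixed point of $Y$. It lies in every nonempty closed $G$-stable subset, so it suffices to prove \eqref{relative} at $\eta_0$. By \eqref{fibers}, the fiber there is $X_{v^{-1}}\cap X_{w^{-1}}$, which is the reduced variety $X_{u^{-1}}$. By semicontinuity, every fiber has dimension at most $\ell(u)$.

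We have
\begin{equation}\label{special}
H^q(X_{u^{-1}},\mathcal Q)=0\qquad(q>0).
\end{equation}
Indeed, take the Bott--Samelson variety of the concatenation of reduced words for $u^{-1}$ and $xw_\circ$. The group in \eqref{special} is the cohomology, on this variety, of the pullback of $\cL_{\nu^*}$ twisted by minus the boundary divisors belonging to the second word. Such a twist of a dominant line bundle, along a reduced block of consecutive letters, has no higher cohomology \cite[Theorem 8.1.8]{Ku}.

Suppose that $\ell(u)\le1$. Then $R^qf_*=0$ for $q\ge2$, and $R^1f_*$ commutes with restriction to fibers. So \eqref{special} and Nakayama's lemma give \eqref{relative}.

Suppose that $\ell(u)\le d$. Then all fibers of $Z\to Y_0$ have pure dimension $d$. Since $Y_0$ is normal, this morphism is universally open \cite[14.4.4]{EGA}. Its fiber over $\eta_0$ is reduced, so it is flat along that fiber \cite[15.2.3]{EGA}. Now \eqref{relative} follows from \eqref{special} by cohomology and base change.

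It remains to pass to global vanishing, uniformly in $\nu$. As in Step 1 of the proof of Proposition \ref{rank}, the sum $\bigoplus_\nu f_*p^*\cL(Q_x(\nu))$ defines a coherent sheaf on $Y\times\Spec A$. Embed the two factors of $Y$ by their fundamental line bundles, so that $Y$ lies in a product of projective spaces. On this product, over $A$, the sheaf has a left resolution by finite sums of line bundles. Only finitely many terms of the resolution affect higher cohomology. Hence there is $c$ such that every twist with all degrees at least $c$ has no higher cohomology. The sheaf depends only on $G_\lambda,G_\mu,v,w,x$, for which there are finitely many choices. We may therefore choose $c$ depending only on $\mathfrak g$.

For $\lambda,\mu$ as in the theorem, \eqref{relative} now gives $H^q(Z,f^*\cL\otimes p^*\mathcal Q)=0$ for $q>0$. Taking $G$-invariants and using \eqref{push}, we obtain $H^q(B,M_1^*\otimes Q_x(\nu))=0$ for all $q>0$, $x$ and $\nu$. Theorem \ref{vdk}(2) gives (2). \qed

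\begin{exm}\label{newexact}
Let $i\ne j$ be nonadjacent nodes of the Dynkin diagram, and let $\lambda,\mu$ be regular. Take $v=s_iw_\circ$ and $w=s_jw_\circ$. Then $z=w_\circ$ and $d=\ell(w_\circ)-2$. The greatest common lower bound is $s_is_jw_\circ$, which has length $d$. Hence $V_v(\lambda)\otimes V_w(\mu)$ has a Demazure flag once all coordinates of $\lambda$ and $\mu$ are at least $c$. On the other hand, $v$ and $w$ involve every simple reflection, while $W_v$ and $W_w$ are proper parabolic subgroups. By Theorem \ref{kouno}, neither $\cB_v(\lambda)\otimes\cB_w(\mu)$ nor $\cB_w(\mu)\otimes\cB_v(\lambda)$ is a disjoint union of Demazure crystals.
\end{exm}

\end{document}
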